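# Tensor products of principal series of the quantum Lorentz group via q-Hermite polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Buffenoir–Roche decomposition of the tensor product of two principal unitary representations of the quantum Lorentz group. It includes multiplicity one and a closed formula for the normalised Clebsch–Gordan coefficients. In a model of the principal series on sequences, the intertwiner is a diagonal matrix. Its unitarity reduces to the orthogonality of the q-Hermite polynomials and the q-Pascal rule.

## 1. Introduction

Fix $0<q<1$ and let $D=U_q(\mathfrak{sl}(2,\mathbb C)_{\mathbb R})$ [PW]. Its principal unitary modules $V_X$ [Pu] are labelled by $X=(m_X,x)$, with $m_X\in\frac12\mathbb Z$ and $|x|=1$. Let $\mathcal V_X$ be the Hilbert completion, and put
$$x_0=q^{m_X}x,\qquad x_1=q^{-m_X}x,\qquad \omega_X=x_0+x_0^{-1},\qquad\text{so that }\ \bar\omega_X=x_1+x_1^{-1}.$$
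In the notation of [BR], $x_i=q^{2X_i+1}$. We use the same notation for $Y=(m_Y,y)$ and $Z=(m_Z,z)$.

The labels $(m,z)$ and $(-m,z^{-1})$ give equivalent modules, and we identify them. Then $Z\mapsto\omega_Z$ is a bijection onto a union of confocal ellipses, one of which is the segment $[-2,2]$. Writing $\oint$ for the mean over $|z|=1$, define a measure on this set by
$$\int f\,d\mathcal P=\frac12\sum_{m}\oint f(m,z)\,|q^mz-q^{-m}z^{-1}|^2 .$$

**Theorem.** *Let $X,Y$ be arbitrary.*

**(a)** *For every $Z$, the space $\operatorname{Hom}_D(V_X\otimes V_Y,V_Z)$ has dimension $1$ if $m_X+m_Y+m_Z\in\mathbb Z$, and $0$ otherwise. In the first case it is spanned by the surjection $\Phi_Z$ given by (15).*

**(b)** *The map $w\mapsto(\Phi_Zw)_Z$ extends to a unitary equivalence*
$$\mathcal V_X\otimes\mathcal V_Y\;\cong\;\int^\oplus_{m_X+m_Y+m_Z\in\mathbb Z}\mathcal V_Z\,d\mathcal P(Z).$$

**(c)** *The reduced matrix elements of $\Phi_Z$ are the finite sums (18) of products of q-Racah and Askey–Wilson polynomials.*

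**Previous work.** The classical theorem is Naimark's [N]. The quantum theorem is due to Buffenoir and Roche [BR]; part (b) is their Theorems 3 and 4. For generic parameters they verify an ansatz for the intertwiner, using pentagon and hexagon identities for analytically continued $6j$-symbols. They construct it a second time as a Haar integral, and compare asymptotics to normalise it. They then invoke the Plancherel theorem of [BR1]. Voigt and Yuncken [VY] later shortened the proof of that last input. I know of no other proof of the tensor product theorem. The related works [H, GT] concern different deformations.

**What is new.** The contribution is the proof. The decomposition takes three steps.

1. Each weight space of $V_Y$ is a space of sequences, and the highest weight vectors are q-Hermite polynomials.
2. In this model the intertwiner is multiplication by a geometric sequence.
3. In each spin, the Casimir of the tensor product is a bounded normal operator with a cyclic vector, independent of $X$ and $Y$. Its spectral measure gives isometry and surjectivity together.

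No $6j$ identity, Haar integral on the quantum Lorentz group, Plancherel theorem or lemma of [BR] is used. No genericity assumption is needed. Part (b) is proved in Sections 3–6, and does not depend on uniqueness (Section 7) or the closed formula (Section 8).

**Borrowed ideas.** Restriction to the Borel subgroup is the classical method (see [M]). Section 3 is a q-analogue of the Kirillov model and begins with a version of Mautner's argument. The pairing $\beta$ imitates the local Rankin–Selberg integral [J]. For q-Whittaker functions see [OR, GLO]. Lemma 2 is analogous to the planar orthogonality of Hermite polynomials [EM].

## 2. Standard background

Put $p=q^2$, $[a]=(q^a-q^{-a})/(q-q^{-1})$, $\nu=q^{1/2}(q^{-1}-q)$ and $(a)_n=\prod_{i=0}^{n-1}(1-ap^i)$. Several arguments, or signs $\pm$, inside $(\cdot)_n$ denote products. The symbol $\binom nr$ is the Gaussian binomial coefficient in base $p$. Inner products are linear in the first variable.

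### q-Hermite polynomials

These are defined by $H_0=1$ and $\omega H_n=H_{n+1}+(1-p^n)H_{n-1}$. Write $H_n[\zeta]=H_n(\zeta+\zeta^{-1})$. We use the generating function, Mehler's formula and the orthogonality relation [I, §13.1]:
$$\sum_n\frac{H_n[\zeta]\,t^n}{(p)_n}=\frac1{(t\zeta^{\pm1})_\infty},\qquad \sum_n\frac{H_n[\eta]H_n[\zeta]\,t^n}{(p)_n}=\frac{(t^2)_\infty}{(t\eta^{\pm1}\zeta^{\pm1})_\infty},\tag{1}$$
$$\tfrac12(p)_\infty\oint H_n[z]H_l[z]\,(z^{\pm2})_\infty=\delta_{nl}\,(p)_n.\tag{2}$$
For a Laurent polynomial $a$, let
$$(\mathcal D_af)(\zeta)=\frac{a(\zeta)f(q\zeta)}{1-\zeta^2}+\frac{a(\zeta^{-1})f(\zeta/q)}{1-\zeta^{-2}}.$$
The generating function gives $q^nH_n[q\zeta]=H_n[\zeta]-\zeta(1-p^n)H_{n-1}[\zeta]$. Hence
$$q^n\mathcal D_1H_n=H_n,\qquad q^n\mathcal D_\zeta H_n=(1-p^n)H_{n-1},\qquad q^n\mathcal D_{1/\zeta}H_n=H_{n+1}.\tag{3}$$

### The algebra

The algebra $U=U_q(\mathfrak{su}_2)$ has generators $K^{\pm1}$, $E$, $F=E^*$, with $K^*=K$, $KE=qEK$ and $[E,F]=(K^2-K^{-2})/(q-q^{-1})$. The element $K$ is group-like, and $\Delta E=K^{-1}\otimes E+E\otimes K$. The spin $A$ module $L_A$ has an orthonormal basis $e^A_k$ with
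$$Ke^A_k=q^ke^A_k,\qquad Ee^A_k=\kappa^A_ke^A_{k+1},\qquad\kappa^A_k=\sqrt{[A-k][A+k+1]}.$$

The double $D$ is generated by $U$ and the entries of
$$g=\begin{pmatrix}\alpha^*&-\gamma\\ q\gamma^*&\alpha\end{pmatrix},\qquad \Delta g_{ab}=\sum_cg_{cb}\otimes g_{ac}.$$
These satisfy the relations of $SU_q(2)$,
$$\alpha\gamma=q\gamma\alpha,\quad\alpha\gamma^*=q\gamma^*\alpha,\quad\gamma\gamma^*=\gamma^*\gamma,\quad\alpha^*\alpha+\gamma^*\gamma=\alpha\alpha^*+p\gamma^*\gamma=1,\tag{4}$$
and the cross relations
$$\begin{gathered}K\alpha=\alpha K,\quad K\gamma=q^{-1}\gamma K,\quad E\gamma^*=\gamma^*E,\quad [E,\gamma]=q^{-1/2}(\alpha K^{-1}-\alpha^*K),\\ E\alpha^*=q^{-1}\alpha^*E-q^{-1/2}\gamma^*K^{-1},\qquad E\alpha=q\alpha E+q^{3/2}\gamma^*K.\end{gathered}\tag{5}$$
Relations (5) and their adjoints say that, for a $D$-module $M$, the map
$$\sigma:L_{1/2}\otimes M\to M\otimes L_{1/2},\qquad e_b\otimes u\mapsto\sum_ag_{ab}u\otimes e_a,$$
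is $U$-linear, where $e_1,e_2$ have weights $\frac12,-\frac12$. In particular, the $g_{ab}$ change spin by at most $1$.

Put $J(t)=t\alpha^*+t^{-1}\alpha$. The Casimir elements are
$$\Omega=J(qK)+\nu\gamma E,\qquad\Omega^*=J(qK^{-1})+\nu\gamma^*F.\tag{6}$$
They are central, as one checks from (4) and (5).

### The principal series

We use the usual definition by induction [VY, §3]. The module $V_X=\bigoplus_{A\in|m_X|+\mathbb N}L_A$ consists of the sections of a line bundle inside $\mathcal O(SU_q(2))$, and is a $*$-representation of $D$. Evaluation at the identity, suitably scaled, is a functional $\delta$ with
$$\delta(e^A_k)=\delta_{k,m_X}\sqrt{[2A+1]},\qquad\delta\circ g_{ab}=\delta_{ab}\,\chi_b\,\delta,\qquad(\chi_1,\chi_2)=(s,s^{-1}),\quad s=x/q.\tag{7}$$
The square root is the Peter–Weyl normalisation. Applying $\delta$ to $\Omega e^A_{m_X}$ shows that $\Omega=\omega_X$ on $V_X$. We write $V_X^j$ for the weight space of weight $j\in m_X+\mathbb Z$.

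## 3. A model on sequences

Let $\ell$ be the Hilbert space of sequences $(f(n))_{n\ge0}$ with $\|f\|^2=\sum|f(n)|^2/(p)_n$. This norm is equivalent to the usual one. Let $t^N$ denote multiplication by $t^n$.

**Lemma 1.** *The completion of each $V^j_Y$ can be identified with $\ell$ so that*
$$(\alpha f)(n)=f(n+1),\qquad(\alpha^*f)(n)=(1-p^n)f(n-1),\tag{8}$$
*and so that $\gamma$ and $\gamma^*$ act as $q^N$, respectively lowering and raising the weight by $1$. On weight $j$,*
$$\nu E=q^{-N}\big(\omega_Y-J(q^{1+j})\big),\qquad\nu F=q^{-N}\big(\bar\omega_Y-J(q^{1-j})\big).\tag{9}$$
*The vector $e^B_B$ is a multiple of the sequence $h_B$ given by*
$$h_B(n)=q^{(B+1)n}H_n(\omega_Y),\qquad\|h_B\|^2=\frac{(p^{2B+2})_\infty}{(p^{B+1\pm m_Y},\,p^{B+1}y^{\pm2})_\infty}.\tag{10}$$
*Every $v\in V_Y^j$ satisfies $v(n)=O(r^n)$ for all $r>q$.*

**Proof.** Write $V=V_Y$ and $\omega=\omega_Y$. By (4), $\alpha$ and $\gamma$ extend to contractions of $\mathcal V_Y$.

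*The operator $\gamma$ is injective.* The space $\ker\gamma=\ker\gamma^*$ is graded by weight and reduces $\alpha$, which is unitary on it. Projecting $\Omega u=\omega u$ onto this space gives $J(q^{j+1})=\omega$ on its part of weight $j$. This is a quadratic equation for $\alpha$. So if the kernel is nonzero, it contains a weight vector $v\neq0$ with $\alpha v=\lambda v$ and $|\lambda|=1$.

Let $u\in V$, and let $G$ be $E$ or $F$. By (5) and its adjoints, $G\alpha^*u\equiv q^{-1}\alpha^*Gu$ modulo $\gamma V+\gamma^*V$. Therefore
$$|\langle Gu,v\rangle|=|\langle q^nG\alpha^{*n}u,v\rangle|\qquad(n\ge0).$$
The vectors $q^nG\alpha^{*n}u$ are bounded, because $\alpha^*$ raises spin by at most $1$ and $G$ has norm $O(q^{-B})$ on $L_B$. They tend weakly to $0$, because $q^n\langle\alpha^{*n}u,G^*w\rangle\to0$ for $w\in V$. Thus $v\perp EV+FV$, so $v\in L_0$. Then $m_Y=0$ and $q\bar\lambda+q^{-1}\lambda=\omega\in[-2,2]$, which is impossible.

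*The model.* Since $\alpha^{*n}\alpha^n=\prod_{i<n}(1-p^{-i}\gamma^*\gamma)\ge0$, the nonzero spectrum of $\gamma^*\gamma$ lies in $\{1,p,p^2,\dots\}$. By (4), $(1-p^{n+1})^{-1/2}\alpha^*$ maps the $p^n$-eigenspace unitarily onto the $p^{n+1}$-eigenspace. On the $1$-eigenspace $\gamma$ is unitary, and identifies all weight components with one Hilbert space $M$.

The correspondence $f\mapsto\sum_n\alpha^{*n}f(n)/(p)_n$ now gives the stated model, with $M$-valued sequences. Equation (9) restates (6).

The equation $Ee^B_B=0$ is the q-Hermite recurrence, so $e^B_B=h_B\otimes\mu_B$ for some $\mu_B\in M$. The vector $\gamma^*e^B_B=h_{B+1}\otimes\mu_B$ is also killed by $E$, so all the $\mu_B$ are proportional. The $e^B_B$ generate $V$ under $F$, so (9) forces $\dim M=1$. The norm in (10) is Mehler's formula.

*Decay.* The sequences $v$ and $Ev$ are bounded, so (9) gives
$$q^{-j-1}v(n+1)-\omega v(n)+q^{j+1}v(n-1)=O(q^n).$$
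Hence $\sum v(n)t^n$ is meromorphic in $|t|<q^{-1}$, with poles at most at $t=q^{-j-1}y_0^{\pm1}$. These points have modulus in $q^{\mathbb Z}$. Square summability excludes poles with $|t|\le1$, so there are none in the disc. ∎

The model depends only on $\omega_Y$. In $V_Y$ and $V_Z$ we choose the phases of the bases so that $e^B_B=h_B/\|h_B\|$. The symbols $h_B,h_j$ will refer to $Y$, and $h_C,h_k$ to $Z$.

## 4. Orthogonality on ellipses

For a spin $C$, let $\Sigma_C=\{Z:\ C-|m_Z|\in\mathbb N\}$. On this finite union of ellipses put
$$d\mu_C=\frac{d\mathcal P}{(1-p)[2C+1]\,\|h_C\|^2}.$$

**Lemma 2.** *For all $n,l\ge0$,*
$$\int H_l(\omega_Z)H_n(\bar\omega_Z)\,d\mu_C=\delta_{nl}\,p^{-Cn}(p)_n.\tag{11}$$

**Proof.** For Laurent polynomials $f,f'$ invariant under $\zeta\mapsto\zeta^{-1}$, let $I_C(f,f')=\int f(z_0)f'(z_1)\,d\mu_C$. By (10),
$$I_C(f,f')=\tfrac12(p)_\infty\sum_{m=-C}^C\oint f(q^mz)f'(q^{-m}z)\,w_{C,m}(z^2),$$
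$$w_{C,m}(u)=p^{C-m}\binom{2C}{C+m}(1-p^mu)(1-p^m/u)\,(p^{C+1}u^{\pm1})_\infty .$$
For $C=0$, (11) is (2). Since $\mathcal D_1H_n=q^{-n}H_n$, it suffices to prove
$$I_{C-1/2}(f,\mathcal D_1f')=I_C(f,f').$$

On the left, the denominators of $\mathcal D_1$ cancel against a factor of the weight. Each term is therefore holomorphic on $\mathbb C^*$, and we may rescale $z$. Replace $z$ by $q^{1/2}z$ in the terms coming from $f'(\zeta/q)$, and by $q^{-1/2}z$ in those coming from $f'(q\zeta)$. With $u=z^2$, the coefficient of $f(q^mz)f'(q^{-m}z)$ becomes
$$\frac{w_{C-\frac12,m-\frac12}(qu)}{1-p^{m-1}/u}+\frac{w_{C-\frac12,m+\frac12}(u/q)}{1-u/p^{m+1}}.$$
This is $p^{C-m}(1-p^mu)(p^{C+1}u^{\pm1})_\infty$ times
$$\binom{2C-1}{C+m-1}\Big(1-\frac{p^C}u\Big)+\binom{2C-1}{C+m}\Big(p^{C+m}-\frac{p^m}u\Big)=\binom{2C}{C+m}\Big(1-\frac{p^m}u\Big).$$
The last equality consists of the two q-Pascal rules. So the coefficient is $w_{C,m}(u)$. ∎

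## 5. The intertwiner

From now on $m=m_X$, $W=V_X\otimes V_Y$, and the weights $j,k$ are related by $k=j+m$. Fix a square root of $x$ to define half-integer powers. We assume $m_X+m_Y+m_Z\in\mathbb Z$, since otherwise $W$ and $V_Z$ have no common weight.

Let $\mathrm{ev}=\delta\otimes1:W\to V_Y$. By (7),
$$\mathrm{ev}\circ g_{ab}=\chi_b\,g_{ab}\circ\mathrm{ev}.\tag{12}$$

We recall Frobenius reciprocity for $SU_q(2)$. Let $M$ be an orthogonal sum of modules $L_B$. Then $\phi\mapsto(\delta\otimes1)\phi$ is a bijection from $\operatorname{Hom}_U(L_C,V_X\otimes M)$ onto the linear maps $L_C\to M$ that lower weights by $m$. Moreover, with $\|\phi\|=\|\phi e^C_C\|$,
$$[2C+1]\,\|\phi\|^2=\sum_kq^{2j}\,\|(\delta\otimes1)\phi e^C_k\|^2.\tag{13}$$
Indeed, for $M=L_B$ this says that the matrix
$$\Big(q^j\sqrt{[2A+1]/[2C+1]}\;\langle A\,m;B\,j\,|\,C\,k\rangle\Big)_{A,k}$$
is orthogonal. By the standard symmetry of Clebsch–Gordan coefficients [KS, §3.4], it is, up to signs, the Clebsch–Gordan matrix of $L_C\otimes L_B$ in weight $m$.

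Let $\widetilde V_Y=\prod_BL_B$ be the space of formal series in the basis of $V_Y$, and let $\widetilde W=\prod_B(V_X\otimes L_B)$. Both are $D$-modules, since $g$ changes spins by at most $1$.

**Lemma 3.** *The assignment $\Phi\mapsto T=\mathrm{ev}\circ\Phi^*$ is a bijection from $\operatorname{Hom}_D(W,V_Z)$ onto the linear maps $T:V_Z\to\widetilde V_Y$ that lower weights by $m$ and satisfy*
$$Tg_{ab}=\chi_b\,g_{ab}T.\tag{14}$$

**Proof.** By the triangle rule for spins, taking adjoints matches $U$-maps $W\to V_Z$ with $U$-maps $V_Z\to\widetilde W$. By Frobenius reciprocity these correspond to all maps $T$ lowering weights by $m$.

Now $\Phi$ is $D$-linear exactly when the $U$-maps $\sigma(1\otimes\Phi^*)$ and $(\Phi^*\otimes1)\sigma$ from $L_{1/2}\otimes V_Z$ to $\widetilde W\otimes L_{1/2}$ agree. By reciprocity again, this can be tested after applying $\delta$ to the factor $V_X$. By (12), the resulting condition is (14). ∎

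In the model of Lemma 1, (14) has the evident solution
$$T_Zw=(1-p)^{-1/2}\,s^{N+j}w\qquad(w\in V_Z^k).$$
By the decay estimate, $T_Zw$ grows subexponentially. It thus pairs absolutely with $V_Y^j$ and defines an element of $\widetilde V_Y$, compatibly with the action of the $g_{ab}$. If $w\ne0$, this element is nonzero, because $\gamma^*T_Zw$ is a nonzero vector of $\ell$ and $V^{j+1}_Y$ is dense in $\ell$.

The corresponding intertwiner $\Phi_Z$ is therefore nonzero in every spin of $V_Z$, hence surjective. For $\phi\in\operatorname{Hom}_U(L_C,W)$ and $Z\in\Sigma_C$, (13) gives $\Phi_Z\phi\,e^C_k=c_\phi(Z)\,e^C_k$, where
$$c_\phi(Z)=\frac{\sum_k(q/x)^j\,\beta(\mathrm{ev}\,\phi e^C_k,\;e^C_k)}{\sqrt{1-p}\;[2C+1]},\qquad\beta(v,w)=\sum_{n\ge0}\frac{v(n)\overline{w(n)}}{(qx)^n\,(p)_n}.\tag{15}$$

## 6. Proof of (b)

With the $e^C_k$ as measurable sections, the direct integral is $\bigoplus_CL_C\otimes L^2(\Sigma_C,\mathcal P)$, where $C\in m_X+m_Y+\mathbb Z$. Each $\Phi_Z$ is an intertwiner. So it suffices to show, for each such $C$, that $\phi\mapsto c_\phi$ is an isometry with dense range in $L^2(\Sigma_C,\mathcal P)$.

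For $|k|\le C$, put
$$f_k=q^{-N}s^{-N-j}\,\mathrm{ev}\,\phi e^C_k,\qquad\psi^Z_k=q^{-N}e^C_k,$$
where in the second formula $e^C_k\in V_Z$. Since $q^{-N}s^{-N}=x^{-N}$ is unitary, Frobenius reciprocity shows that the tuples $f=(f_k)$ are dense in $\ell^{\oplus(2C+1)}$. Also
$$\|f\|^2=[2C+1]\,\|\phi\|^2,\qquad c_\phi(Z)=\frac{\langle f,\psi^Z\rangle}{\sqrt{1-p}\,[2C+1]}.$$

By (12), $s^{-N-j}\mathrm{ev}$ commutes with all $g_{ab}$, and by (8), $q^{-N}J(t)q^N=J(t/q)$. So by (6), the maps $\phi\mapsto\Omega\phi$ and $\phi\mapsto\Omega^*\phi$ become
$$(Sf)_k=J(q^k)f_k+\nu\kappa^C_kq^Nf_{k+1},\qquad(S^*f)_k=J(q^{-k})f_k+\nu\kappa^C_{k-1}q^Nf_{k-1}.\tag{16}$$
These operators are bounded and mutually adjoint. They commute because $\Omega$ and $\Omega^*$ do, so $S$ is normal. The same computation in $V_Z$ gives, entrywise, $S\psi^Z=\omega_Z\psi^Z$ and $S^*\psi^Z=\bar\omega_Z\psi^Z$.

Let $\epsilon$ be the vector whose only nonzero entry is $\epsilon_C(0)=1$. The operator $S^*$ preserves the component $k=C$ and acts there as $J(q^{-C})$. The q-Hermite recurrence gives
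$$H_n(S^*)\epsilon=q^{-Cn}\alpha^{*n}\epsilon .$$
These vectors span the finitely supported vectors in the component $k=C$. Applying $S$ repeatedly yields those in the components $C-1,\dots,-C$. Hence $\mathbb C[S,S^*]\epsilon$ is the space of all finitely supported vectors, and $\epsilon$ is cyclic.

The vectors $H_n(S^*)\epsilon$ are orthogonal, with squared norms $p^{-Cn}(p)_n$. So the spectral measure of $S$ at $\epsilon$ satisfies (11). The products $H_l(\omega)H_n(\bar\omega)$ span $\mathbb C[\omega,\bar\omega]$. By Lemma 2 and Stone–Weierstrass, the spectral measure is $\mu_C$.

Thus $P(S,S^*)\epsilon\mapsto P(\omega_Z,\bar\omega_Z)$ extends to a unitary from $\ell^{\oplus(2C+1)}$ onto $L^2(\mu_C)$. Since $\langle\epsilon,\psi^Z\rangle=\|h_C\|^{-1}$, this unitary is
$$f\longmapsto\|h_C\|\,\langle f,\psi^Z\rangle$$
on finitely supported vectors. The formula persists for exponentially decaying $f$, since truncation converges both in norm and pointwise in $Z$. By the definition of $\mu_C$,
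$$\int|c_\phi|^2\,d\mathcal P=\frac{\|f\|^2}{[2C+1]}=\|\phi\|^2,$$
and the $c_\phi$ are dense in $L^2(\Sigma_C,\mathcal P)$. ∎

## 7. Proof of (a)

Only uniqueness remains.

**Lemma 4.** *Let $V$ be a principal unitary module, and let $e$ be the basis vector of least spin in $V^j$.*

1. *If $R=\alpha^*$, or $R=J(t)$ with $|t|\ge1$, then $V^j=\mathbb C[R]e$. So an eigenfunctional of $R$ with given eigenvalue is unique up to a scalar.*
2. *The quotient $V^j/\gamma V^{j+1}$ is finite-dimensional, and the eigenvalues of $\alpha^*$ on it have modulus at least $q^{-1}$.*

**Proof.** (1) The operator $R$ has no eigenvector in $\ell$. For $\alpha^*$ this is clear. An eigenvector of $J(t)$ would be a multiple of $t^nH_n[\zeta]$, whose generating function (1) has a pole in the closed unit disc. Hence $e,Re,\dots,R^ne$ are independent. They lie in the span of the first $n+1$ basis vectors of $V^j$, so they span it.

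(2) A proper quotient of a cyclic $\mathbb C[\alpha^*]$-module is finite-dimensional. For $|r|<q^{-1}$, the series $\lambda(v)=\sum v(n)r^n/(p)_n$ converges by Lemma 1, and $\lambda\circ\alpha^*=r\lambda$. The functional $\lambda\circ\gamma$ is bounded and nonzero on $\ell$, so it does not vanish on the dense subspace $V^{j+1}$. By (1), no nonzero eigenfunctional with eigenvalue $r$ descends to the quotient. ∎

Let $T$ be as in Lemma 3, and put $b(v,w)=\langle v,Tw\rangle$. Condition (14) reads
$$b(a^*v,w)=\bar s\,b(v,aw),\qquad b(av,w)=\bar s^{-1}b(v,a^*w)\qquad(a=\alpha,\gamma).\tag{17}$$

Take $k=|m_Z|$. By (17),
$$b(J(xq^{-k})v,h_k)=b(v,J(q^{k+1})h_k)=\bar\omega_Z\,b(v,h_k).$$
By Lemma 4(1), we may subtract a multiple of $T_Z$ and assume $Th_k=0$. The kernel of $T$ is stable under $\alpha^*$ and $\gamma^*$, and $\gamma^*h_k=h_{k+1}$. By Lemma 4(1) again, $T$ vanishes on all weights $\ge|m_Z|$.

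Suppose $T\ne0$, and now let $k$ be the largest weight on which it is nonzero. By (17), $b$ descends to a nonzero pairing of $V^j_Y/\gamma V_Y^{j+1}$ with $V^k_Z/\gamma V_Z^{k+1}$. On these quotients $\alpha\alpha^*=1$, so
$$b(\alpha^*v,\alpha^*w)=\bar s\,b(v,w).$$
Hence $\bar s=r\,\overline{r'}$, where $r,r'$ are eigenvalues of $\alpha^*$ on the two quotients. But $|s|=q^{-1}$, while $|rr'|\ge q^{-2}$ by Lemma 4(2). So $T=0$. ∎

## 8. The closed formula: part (c)

The Askey–Wilson polynomials are
$$\mathsf p_n(\zeta;a,b,c,d)=a^{-n}(ab,ac,ad)_n\;{}_4\phi_3\!\left(\begin{matrix}p^{-n},\,abcd\,p^{n-1},\,a\zeta,\,a/\zeta\\ ab,\ ac,\ ad\end{matrix};p,p\right).$$
We need only their backward shift relation [KLS, §14.1]:
$$\mathsf p_{n+1}(\cdot\,;a,b,c,d)=q^n\,\mathcal D_{(1-a\zeta)(1-b\zeta)(1-c\zeta)(1-d\zeta)/\zeta}\;\mathsf p_n(\cdot\,;qa,qb,qc,qd).$$

Let $\phi:L_C\to L_A\otimes L_B\subset W$ be the isometric Clebsch–Gordan embedding. Then $c^C_{AB}=c_\phi$ is the reduced matrix element of $\Phi_Z$. We shall prove
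$$c^C_{AB}(Z)=\frac{\Lambda\sqrt{[2A+1]}}{\sqrt{1-p}\;[2C+1]!\,\|h_B\|\,\|h_C\|}\sum_{|j|\le B,\ |k|\le C}\frac{[C+k]!}{[C-k]!}\Big(\frac q{x_1}\Big)^jM_j\,P_j\,P'_j\,R_j.\tag{18}$$
The norms are given by (10). With $x_2=xq^{-j-k}$, and with $\pm$ denoting a pair of parameters,
$$M_j=\frac{(p/x_2^2)_\infty}{(qy_0^{\pm1}z_1^{\pm1}/x_2)_\infty},\qquad R_j=\sum_l\binom{B+j}l\theta_l\,\frac{(p^{j-B}x_2^2)_{B+j-l}}{(px_2^2)_{B+j-l}},$$
$$P_j=\Big(\frac{-q^{k-B}}{\nu x}\Big)^{B-j}\,\frac{\mathsf p_{B-j}(z_1;\,qy_0^{\pm1}/x_2,\;qx_1y_1^{\pm1})}{(p/x_2^2)_{B-j}},$$
$$P'_j=\Big(\frac{-q^{j-C}}{\nu x}\Big)^{C-k}\,\frac{\mathsf p_{C-k}(y_0;\,qz_1^{\pm1}/x_2,\;qx_0z_0^{\pm1})}{(p/x_2^2)_{C-k}}.$$
The remaining constants come from the Clebsch–Gordan coefficients of $U$:
$$\theta_l=(-1)^lp^{l(l-1)/2-Bl}\,\frac{[A+m+l]!\,[B+C-m-l]!}{[A-m-l]!\,[C-B+m+l]!},$$
$$\Lambda=\left(\frac{q^{A(A+1)+B(B+1)-C(C+1)}\,[A-m]!\,[2C+1]!\,[A+C-B]!}{[A+m]!\,[2B]!\,[B+C-A]!\,[A+B-C]!\,[A+B+C+1]!}\right)^{1/2}.$$
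Here $\theta_l=0$ if a factorial has a negative argument. The ratio of consecutive terms shows that $R_j$ is a terminating balanced ${}_4\phi_3$, namely a multiple of a q-Racah polynomial in $p^A+p^{-A-1}$. At the finitely many $x$ where a summand is singular, (18) is read as a limit in $x$.

**Proof.** Apart from an overall power of $x$, the right side of (15) is holomorphic in $|x|>q$. So it suffices to prove (18) for large $|x|$.

We may then use exponentially growing sequences in each weight, taking $|x|$ large enough for all pairings below to converge. Define $E,F$ on them by (9). Relations (5) persist, being identities between band matrices that hold on a dense subspace of $\ell$. Define $h_j$ and $h_k$ for all weights by the first formula in (10). They are killed by $E$, and Mehler's formula gives $\beta(h_j,h_k)=M_j\neq0$.

*Step 1: pairing with a highest weight vector.* We claim
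$$\beta(F^{B-j}h_B,h_k)=M_jP_j,\qquad\beta(h_j,F^{C-k}h_C)=M_jP'_j.\tag{19}$$
Put $t=q^k/x$ and $\hat v(\zeta)=\sum v(n)t^nH_n[\zeta]/(p)_n$, so that $\beta(v,h_k)=\hat v(z_1)$. Let $a_i,b_i=tq^{i+1}y_0^{\pm1}$ and $c_i,d_i=t^{-1}q^{i+1}y_1^{\pm1}$.

For $v$ of weight $i+1$, (9) and (3) give $\nu\widehat{Fv}=\mathcal D_a\hat v$, where
$$a(\zeta)=\bar\omega_Y-\frac{q^{i+1}\zeta}t-\frac t{q^{i+1}\zeta}=-tq^{-i-1}\,\frac{(1-c_i\zeta)(1-d_i\zeta)}\zeta .$$
So if $\hat v=P/(a_{i+1}\zeta^{\pm1},b_{i+1}\zeta^{\pm1})_\infty$, then
$$\nu\widehat{Fv}=-tq^{-i-1}\;\frac{\mathcal D_{(1-a_i\zeta)(1-b_i\zeta)(1-c_i\zeta)(1-d_i\zeta)/\zeta}\,P}{(a_i\zeta^{\pm1},b_i\zeta^{\pm1})_\infty}.$$
For $v=h_B$, Mehler's formula gives the constant $P=(a_Bb_B)_\infty$. By the backward shift relation, each application of $\nu F$ raises the Askey–Wilson degree by one and contributes the factor $-tq^{-B}$. This proves the first formula in (19). The second follows by exchanging $(y_0,y_1,j,B)$ with $(z_1,z_0,k,C)$.

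*Step 2: reduction to Step 1.* For $v,w$ of weights $j,k$, put $\Pi(v,w)=\beta(v,h_k)\beta(h_j,w)/M_j$. Write $x_2=q^{\xi_j}$, with $\xi_{j+1}=\xi_j-2$. We claim that for $w\in V^k_Z$,
$$\beta(v,w)=\sum_{r\ge0}d_{j,r}\,\Pi(E^rv,E^rw),\qquad d_{j,r}=\frac{(-1)^r}{[r]!\,\prod_{i=r}^{2r-1}[\xi_j-i]}.\tag{20}$$

Use induction on the least $n$ with $E^nw=0$. Put $v'=(J(xq^{-k})-\bar\omega_Z)v$. A shift of the summation index in $\beta$, followed by (9), gives
$$\beta(v',w)=-\nu\,\beta(\gamma^*v,Ew),\qquad\beta(v',h_k)=0.$$
Relations (5) give, by induction on $r$,
$$E^rv'=(E^rv)'+\nu\,[r][\xi_j-r]\,E^{r-1}\gamma^*v.$$
Since $[r][\xi_j-r]\,d_{j,r}=-d_{j+1,r-1}$, identity (20) for $(\gamma^*v,Ew)$ implies (20) for $(v',w)$.

Among finitely supported sequences, those of the form $v'$ have codimension one. So the difference of the two sides of (20) is a fixed multiple of $\beta(v,h_k)$, first for finitely supported $v$ and then, by truncation, in general. The difference vanishes at $v=h_j$, so it is zero.

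*Step 3: summation.* Put $u^B_j=F^{B-j}e^B_B$. Then
$$\|u^B_j\|^2=\frac{[2B]!\,[B-j]!}{[B+j]!},\qquad E^ru^B_{j-r}=\frac{[B-j+r]!\,[B+j]!}{[B-j]!\,[B+j-r]!}\,u^B_j .$$
Let $q^{ij}Q_i(j)$ be the coefficient of $e^A_i\otimes u^B_j$ in $\phi u^C_{i+j}$. Since $\phi$ commutes with $F$ and $E$,
$$Q_i(j+1)=Q_i(j)-\kappa^A_ip^jQ_{i+1}(j),\qquad\kappa^A_{i-1}Q_{i-1}(-B)=[B+C+1-i][C-B+i]\,Q_i(-B).$$
The q-binomial theorem solves these recurrences, giving a form of Racah's formula:
$$Q_m(j)=\Lambda\sum_l\binom{B+j}l\theta_l .$$
The constant $\Lambda$ is fixed by the standard extreme coefficient [KS, §3.4], taken positive:
$$\langle A\,A;B\;C{-}A\,|\,C\,C\rangle^2=q^{(A+B-C)(B+C-A+1)}\frac{[2A]!\,[2C+1]!}{[A+B+C+1]!\,[A+C-B]!}.$$

Formula (15) now reads
$$c^C_{AB}=\frac{\sqrt{[2A+1]}}{\sqrt{1-p}\,[2C+1]!}\sum_j\frac{[C+k]!}{[C-k]!}\Big(\frac q{x_1}\Big)^jQ_m(j)\,\beta(u^B_j,u^C_k).$$
Insert (20) and collect the terms containing $\Pi(u^B_j,u^C_k)$. This replaces $Q_m(j)\beta(u^B_j,u^C_k)$ by $\Pi(u^B_j,u^C_k)$ times
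$$\sum_r(-1)^rp^{r(r-1)/2}\binom{B+j}r\Big(\frac cb\Big)^r\frac{(b)_r}{(c)_r}\,Q_m(j-r),\qquad b=p^{B-j+1},\quad c=px_2^2.$$
Here $Q_m(j-r)=0$ when $k-r<-C$, in agreement with Racah's formula. Now use $\binom nr\binom{n-r}l=\binom nl\binom{n-l}r$ and the q-Vandermonde sum
$$\sum_r(-1)^rp^{r(r-1)/2}\binom nr\Big(\frac cb\Big)^r\frac{(b)_r}{(c)_r}=\frac{(c/b)_n}{(c)_n}.$$
The sum over $r$ becomes $\Lambda R_j$. Finally, (19) gives $\Pi(u^B_j,u^C_k)=M_jP_jP'_j/(\|h_B\|\|h_C\|)$. This proves (18). ∎

**Comparison with [BR].** With $X_2=X_1-j$, the factors $R_j,P_j,P'_j$ correspond to the three continued $6j$-symbols in [BR, Theorem 1]. That paper distributes complex square roots among the symbols and then multiplies by a separate normalising factor $\mathcal M^{1/2}$. In (18) the normalisation is built in. I have not tracked their choices of square roots: by (a) and (b), the normalised intertwiner is unique up to a phase for almost every $Z$. For example, when $m_X=m_Y=m_Z=0$, (18) gives
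$$|c^0_{00}|^2=(1-p)\,(p)_\infty^2\,\frac{(px^{\pm2},py^{\pm2},pz^{\pm2})_\infty}{(qx^{\pm1}y^{\pm1}z^{\pm1})_\infty},$$
which is their $\mathcal M$ in this case.

Part (b) also gives
$$\int_{\Sigma_C} c^C_{AB}\,\overline{c^C_{A'B'}}\,d\mathcal P=\delta_{AA'}\delta_{BB'}.$$
With (18), this is their orthogonality relation mixing q-Racah and Askey–Wilson polynomials.
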